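\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\numberwithin{lemma}{section}
\numberwithin{theorem}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\times}
\newcommand{\pd}{\partial}

\begin{document}
\title{Bridge spectra of iterated torus knots via Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zupan's formula for the genus $g$ bridge numbers of iterated torus knots. The argument examines a single level curve on the cabling torus, and it replaces the theory of strongly irreducible bridge surfaces and the classification of Heegaard splittings of graph manifolds with two Dehn surgeries and an Euler characteristic count.
\end{abstract}

\maketitle

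\section{Introduction}

For $b \geq 1$, a \emph{$(g,b)$-splitting} of a knot $K \subset S^3$ is a genus $g$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b$ trivial arcs. A \emph{$(g,0)$-splitting} is a genus $g$ Heegaard splitting whose surface contains $K$. Higher genus bridge splittings go back to Doll \cite{doll} and to Morimoto and Sakuma \cite{mosak}. The least $b$ for which $K$ has a $(g,b)$-splitting is written $b_g(K)$, and Zupan \cite{zupan} calls the sequence
\[ \mathbf{b}(K) = (b_0(K), b_1(K), \dots) \]
the \emph{bridge spectrum} of $K$.

Schubert \cite{schub} showed that passing from a nontrivial knot to its $(p,q)$-cable multiplies $b_0$ by the winding number $q$. Taylor and Tomova \cite{taytom} proved the same for $b_1$ when the companion is not a torus knot, and Owad \cite{owad} computed the spectra of cables of non-torus 2-bridge knots. For iterated torus knots, Zupan found a formula valid in every genus. It shows that a spectrum can drop by more than one at arbitrarily many indices, which answered a question of Rieck.

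To state the formula, let $K_{-1}$ be the unknot and let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, where $q_i \geq 2$ and $\gcd(p_i,q_i)=1$. We write $K_n = ((p_0,q_0),\dots,(p_n,q_n))$ and set
\[ a_0 = 0, \qquad a_i = p_{i-1}q_{i-1} \ \ (i \geq 1), \qquad d_i = |p_i - a_iq_i|. \]

\begin{theorem}[Zupan \cite{zupan}]\label{main}
If $d_i > 1$ for $0 \leq i \leq n$, then
\[ b_g(K_n)= \begin{cases}
 q_n \cdot b_g(K_{n-1}) &\text{if $g < n$;}\\
 \min\{d_n,q_n\} &\text{if $g = n$;}\\
 0 &\text{if $g > n$.}
\end{cases} \]
\end{theorem}

The condition $d_0>1$ says only that the torus knot $K_0$ is nontrivial, as is understood in \cite{zupan}.

To our knowledge, the proof in \cite{zupan} is the only earlier one. It computes the tunnel number of $K_n$ by a case analysis based on Schultens' classification of Heegaard splittings of graph manifolds \cite{graph} and the Gordon--Litherland list of surfaces in cable spaces \cite{lither}. It then untelescopes a bridge surface following Hayashi and Shimokawa \cite{hayshi}, and proves and applies a decomposition lemma for strongly irreducible bridge surfaces. The proof given here needs none of these tools, nor Schubert's theorem.

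We take a bridge position of $K_n$ as it is given and choose one essential level curve $c$ on the cabling torus. If $c$ is a meridian or has slope $a_n$, the pigeonhole principle yields the two terms of the formula. If $c$ has any other slope, Dehn twisting along $c$ produces a surgery on $K_{n-1}$ of Heegaard genus at most $g$, and for $g \leq n$ this contradicts the following statement.

\begin{theorem}\label{surgery}
If $d_i > 1$ for $0 \leq i \leq n$, then $p_n/q_n$-surgery on $K_{n-1}$ has Heegaard genus at least $n+1$.
\end{theorem}

Theorem \ref{surgery} is proved with a second surgery. The manifold in question is a chain of $n$ Seifert fibered pieces. If a minimal genus Heegaard surface contains a regular fiber with its natural framing, then surgery on that fiber breaks the chain into a connected sum of shorter chains, and induction applies. If not, the pieces contribute on average at most $-2$ each to the Euler characteristic.

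Several ideas are borrowed. Studying the height function on a companion torus is the method of Schultens \cite{schult, schulttorus} in genus zero. The Euler characteristic count follows Kobayashi \cite{kobfull} and Scharlemann and Schultens \cite{schsch}, and the genus two configuration that ends Section \ref{genus} is of the kind classified in \cite{kobtwo}. Modifying a Seifert piece while controlling Heegaard genus also appears in \cite{schsch} and in work of Wang and Zou \cite{wangzou}. The splittings that realize the upper bounds are essentially those of \cite{zupan}.

Section \ref{pre} lists the classical results that we use, and Section \ref{iter} introduces the chains. Theorem \ref{surgery} is proved in Section \ref{genus}. Section \ref{level} finds the level curve, and Section \ref{spec} deduces Theorem \ref{main}. Sections \ref{example} and \ref{questions} give an example and two questions.

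\section{Preliminaries}\label{pre}

Manifolds and surfaces are compact and orientable. We write $N(\cdot)$ and $\eta(\cdot)$ for closed and open regular neighborhoods, $g(M)$ for the Heegaard genus of $M$, and $\Delta(\frac{r}{s},\frac{r'}{s'}) = |rs'-r's|$ for the intersection number of two slopes on a torus. A surface induces a framing on each simple closed curve that it contains. Two surfaces meeting transversely along a curve induce the same framing on it.

A genus $g$ Heegaard surface $\Sigma \subset S^3$ gives a decomposition
\[ S^3 = V \cup (\Sigma \X [-1,1]) \cup W, \]
where $V$ and $W$ are thin neighborhoods of graphs. We call the projection $h:\Sigma \X [-1,1] \to [-1,1]$ a \emph{height function of genus $g$}. Each of its levels is a genus $g$ Heegaard surface. We use the usual description of bridge position: for $b \geq 1$, a knot has a $(g,b)$-splitting if and only if it can be placed in the interior of the domain of such an $h$ so that $h$ restricts to a Morse function with $2b$ critical points. (To recover the splitting, pull the maxima up and the minima down.) Tilting a level knot shows that a knot with a $(g,0)$-splitting has a $(g,1)$-splitting.

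The following lemma is well known. Its first part is due to Lickorish \cite{lick}.

\begin{lemma}\label{twist}
Let $c$ be a simple closed curve in a genus $g$ Heegaard surface $\Sigma$ of a closed 3-manifold $M$.
\begin{enumerate}
\item Suppose that $c$ also lies in a torus $T$ which induces the same framing as $\Sigma$. Then cutting $M$ along $T$ and regluing by a power of the Dehn twist about $c$ gives a manifold of Heegaard genus at most $g$.
\item There is a genus $g+1$ Heegaard splitting of $M$ in which one handlebody is a boundary connected sum of $N(c)$ and a genus $g$ handlebody. In particular, every surgery on $c$ has Heegaard genus at most $g+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regluing along a surface by the $k$-th power of the twist about $c$ is $\pm 1/k$-surgery on $c$, measured in the framing induced by that surface. The same manifold therefore results from regluing the two handlebodies bounded by $\Sigma$.

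(2) Write $M = V \cup_\Sigma W$. Push $c$ into $W$ across an annulus $A$, and let $\tau$ be a spanning arc of $A$. Then $V \cup N(\tau \cup c)$ is a handlebody of the required form. Its complement meets $A$ in a disk, and cutting the complement along this disk leaves $W \setminus \eta(A) \cong W$. So the complement is a handlebody too.
\end{proof}

A Heegaard surface is \emph{strongly irreducible} if every compressing disk on one side meets every compressing disk on the other. We quote five standard facts.

\begin{enumerate}
\item[(A)] Heegaard genus is additive under connected sum \cite{haken}.

\item[(B)] A minimal genus Heegaard surface of a closed irreducible 3-manifold either is strongly irreducible or can be turned, by a sequence of compressions, into a surface having an incompressible component of positive genus \cite[Theorem 3.1 and its proof]{cg}.

\item[(C)] Let $\T$ be a union of disjoint incompressible tori in a closed irreducible 3-manifold. An incompressible surface or a strongly irreducible Heegaard surface can be isotoped to meet $\T$ transversely in curves that are essential in $\T$. This is the basic innermost disk and sweepout argument; see \cite{small} or \cite[Lemma 3.2]{schsch}.

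\item[(D)] Let $Y$ be a Seifert fibered space with nonempty incompressible boundary and base orbifold $B$. A connected incompressible surface in $Y$, other than a sphere, a disk or a $\pd$-parallel annulus, is isotopic to one that is \emph{vertical} (a union of regular fibers) or \emph{horizontal} (transverse to all fibers). A horizontal surface meets every component of $\pd Y$, and if it meets a regular fiber $k$ times, its Euler characteristic is $k\chi(B)$ \cite{hatcher}.

\item[(E)] A Seifert fibered space over $S^2$ with three exceptional fibers is irreducible, and its fundamental group maps onto a noncyclic triangle group. Hence this fundamental group is neither cyclic nor a nontrivial free product \cite{jaco}.
\end{enumerate}

\section{Iterated torus knots}\label{iter}

Through Section \ref{spec} we assume that $d_i \geq 2$ for $0 \leq i \leq n$. Note that
\[ \gcd(d_i,q_i) = \gcd(p_i,q_i) = 1. \]
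Let $T_i = \pd N(K_{i-1})$, with meridian $\mu_i$ and preferred longitude $\lambda_i$. The class $r\mu_i + s\lambda_i$ has slope $r/s$. Thus $K_i$ is the curve of slope $p_i/q_i$ on $T_i$, and $T_i$ induces on it the framing $p_iq_i = a_{i+1}$.

Pushing each $K_i$ inside $T_i$ before choosing $N(K_i)$ makes the tori nested. The region $C_i$ between $T_i$ and $T_{i+1}$ is a \emph{cable space}. It is Seifert fibered over an annulus with one cone point of order $q_i$, and its fibers have slope $p_i/q_i$ on $T_i$ and slope $a_{i+1}$ on $T_{i+1}$. Each of the two tori carries a basis of $H_1(C_i;\Q)$, and in this group $\mu_i = q_i\mu_{i+1}$ and $\lambda_{i+1} = q_i\lambda_i$. Consequently,
\begin{equation}\label{slopes}
\text{slope $\sigma$ on $T_i$ and slope $q_i^2\sigma$ on $T_{i+1}$ are proportional in $H_1(C_i;\Q)$.}
\end{equation}

For $0 \leq l \leq m \leq n$, form a closed manifold $M_{l,m}$ from $S^3$ by replacing the outside of $T_l$ with a solid torus whose meridian has slope $a_l$, and the inside of $T_m$ with a solid torus whose meridian has slope $p_m/q_m$. When $l=0$ the first replacement changes nothing, so $M_{0,n}$ is the manifold of Theorem \ref{surgery}.

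Since $\Delta(a_i,p_i/q_i) = d_i$, the manifold $M_{l,l}$ is a lens space of order $d_l$. For $l<m$, the fibrations of $C_l$ and $C_{m-1}$ extend over the new solid tori, whose cores become exceptional fibers of orders $d_l$ and $d_m$.

\begin{lemma}\label{separate}
Every closed connected surface in $M_{l,m}$ separates.
\end{lemma}

\begin{proof}
By (\ref{slopes}), the slope $a_l$ on $T_l$ is homologically proportional to an integral slope on $T_m$. As $p_m/q_m$ is not an integer, the two fillings kill independent classes, and $H_1(M_{l,m};\Q) = 0$.
\end{proof}

The \emph{fiber framing} of a regular fiber is the framing given by a nearby fiber. Every vertical surface induces it. The next lemma is an instance of Heil's description of fillings along a fiber \cite{heil}.

\begin{lemma}\label{split}
Let $l \leq i < m$. Surgery with the fiber framing on a regular fiber $c$ of $C_i \subset M_{l,m}$ yields $M_{l,i} \,\#\, L \,\#\, M_{i+1,m}$, where $L$ is a lens space of order $q_i$.
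\end{lemma}

\begin{proof}
The base of $C_i \setminus \eta(c)$ is a pair of pants with one cone point. Choose two disjoint arcs, with all endpoints on the new boundary circle, that cut it into collars of the two old boundary circles and a disk containing the cone point. After surgery, the vertical annuli over these arcs cap off to separating spheres. The three resulting summands are the part of $M_{l,m}$ outside $T_i$, a neighborhood of the exceptional fiber, and the part inside $T_{i+1}$, each filled along the fiber of $C_i$. These are $M_{l,i}$, $L$ and $M_{i+1,m}$.
\end{proof}

\section{The Heegaard genus of surgeries on iterated torus knots}\label{genus}

Theorem \ref{surgery} is the case $l=0$, $m=n$ of the following.

\begin{theorem}\label{chain}
For $0 \leq l \leq m \leq n$, we have $g(M_{l,m}) \geq m-l+1$.
\end{theorem}

\begin{proof}
We induct on $m-l$. The manifold $M_{l,l}$ is a lens space of order $d_l \geq 2$, and $M_{l,l+1}$ has noncyclic fundamental group by (E). So let $m-l \geq 2$, and put $M = M_{l,m}$.

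The tori $\T = T_{l+1} \cup \dots \cup T_{m-1}$ cut $M$ into $m-l$ Seifert fibered pieces $Y_i \supset C_i$, for $l \leq i < m$. The base $B_i$ of $Y_i$ is a disk with cone points of orders $d_l,q_l$ if $i=l$, a disk with cone points of orders $q_{m-1},d_m$ if $i=m-1$, and an annulus with one cone point otherwise. The pieces are irreducible with incompressible boundary, so $M$ is irreducible and $\T$ is incompressible. Because $d_l$ and $q_l$ are coprime,
\begin{equation}\label{base}
\chi(B_i) \leq -\tfrac16 \quad \text{unless $i = m-1$ and $q_{m-1} = d_m = 2$.}
\end{equation}

Let $\Sigma$ be a minimal genus Heegaard surface of $M$. If $\Sigma$ is strongly irreducible, let $F = \Sigma$. Otherwise let $F$ be the connected incompressible surface given by (B). In both cases $F$ has genus at most $g(M)$. Moreover, a curve in $F$ can be slid off the disks added by the compressions, so it is isotopic, together with its framing, to a curve in $\Sigma$.

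Using (C), isotope $F$ to meet $\T$ in essential curves, with as few curves as possible subject to this condition. Put $F_i = F \cap Y_i$. No component of $F_i$ is a sphere or a disk, and by minimality none is a $\pd$-parallel annulus. Thus (D) applies to each incompressible component of $F_i$. We call a component vertical or horizontal if it is so up to isotopy in $Y_i$.

\medskip
\noindent \textbf{Case 1}: Some $F_i$ has a vertical component.
\medskip

After an isotopy, $\Sigma$ contains a regular fiber of $C_i$ and induces the fiber framing on it. By Lemma \ref{twist}(2), Lemma \ref{split}, (A) and induction,
\begin{align*}
g(M) + 1 &\geq g(M_{l,i}) + 1 + g(M_{i+1,m}) \\
&\geq (i-l+1) + 1 + (m-i) = m-l+2.
\end{align*}

\medskip
From now on, every incompressible component of every $F_i$ is horizontal. It follows that $F$ meets every torus of $\T$. For $F = \Sigma$, this holds because a handlebody contains no incompressible torus. For incompressible $F$, all components of the $F_i$ are incompressible and hence horizontal, so $F$ passes from each piece that it meets into all neighboring pieces. Since $F$ separates by Lemma \ref{separate}, it meets each torus in an even number of curves. Hence each $\chi(F_i)$ is even and nonpositive.

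\medskip
\noindent \textbf{Case 2}: Every $\chi(F_i)$ is negative.
\medskip

Then
\begin{equation}\label{count}
2 - 2g(M) \leq \chi(F) = \sum_i \chi(F_i) \leq -2(m-l),
\end{equation}
which is the desired inequality.

\medskip
\noindent \textbf{Case 3}: Some $\chi(F_i)$ is zero.
\medskip

An annulus component of any $F_j$ is incompressible, hence horizontal, so by (\ref{base}) it can occur only when $j=m-1$ and $q_{m-1} = d_m = 2$. Thus these equalities hold, $F_{m-1}$ consists of horizontal annuli, and every component of every other $F_j$ has negative Euler characteristic. We show that $\chi(F_{m-2}) \leq -4$, which restores (\ref{count}).

Put $T = T_{m-1}$ and $Y = Y_{m-2}$, and orient the fibers of $Y_{m-1}$. A connected horizontal surface has nonzero algebraic intersection with a fiber, while the separating surface $F$ does not. So $F_{m-1}$ contains at least two annuli, and $|F \cap T| \geq 4$. The boundary curves of a horizontal annulus are coherently oriented on $T$, so their slope $\sigma$ is zero in $H_1(Y_{m-1};\Q)$. By (\ref{slopes}) and $d_m = 2$,
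\[ \sigma = \frac{p_m}{4q_m} = \frac{p_{m-1}}{2} \pm \frac{1}{2q_m}. \]
In lowest terms, the denominator of $\sigma$ is a multiple of $q_m$. The numbers $d_{m-1}$ and $q_m$ are at least $3$, being coprime to $q_{m-1}=2$ and $d_m=2$ respectively. The fibers of $Y$ have slope $a_{m-1}$ on $T$, and we obtain
\begin{equation}\label{far}
\Delta(\sigma,a_{m-1}) \geq q_m|\sigma - a_{m-1}| \geq \frac{q_m d_{m-1} - 1}{2} \geq 4.
\end{equation}
If all components of $F_{m-2}$ are incompressible, then they are horizontal and together cover $B_{m-2}$ with degree at least $4 \cdot 4$. Hence $\chi(F_{m-2}) \leq -16/6$, and by parity $\chi(F_{m-2}) \leq -4$.

Otherwise $F_{m-2}$ has a compressible component $S$, and $F=\Sigma$. We have $\chi(S) \leq -2$, since compressing an annulus, a pair of pants or a once-punctured torus would give a compressing disk for $\T$. Suppose for a contradiction that $\chi(F_{m-2}) = -2$. Then $F_{m-2} = S$, and as $|F \cap T| \geq 4$, this surface is a four-holed sphere with $\pd S \subset T$. Since $F$ meets every torus of $\T$, we get $\pd Y = T = \T$. Let $\widehat Y$ be the filling of $Y$ along $\sigma$. By (\ref{far}), it is Seifert fibered over $S^2$ with three exceptional fibers.

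Let $V$ be either handlebody bounded by $\Sigma$. The two annuli of $T \cap V$ are incompressible, and by minimality neither is $\pd$-parallel in $V$. Hence $V$ has a compressing disk $D$ disjoint from $T$. Indeed, if a compressing disk meeting $T$ minimally is not disjoint from $T$, an outermost arc gives a $\pd$-compression of one of the annuli, which turns that annulus into the required disk. The curve $\pd D$ is not parallel in $\Sigma$ to a curve of $\Sigma \cap T$, so it lies in $S$ and cuts $S$ into two pairs of pants. Cutting $V \cap Y$ along $D$ therefore leaves handlebodies whose boundaries are unions of annuli, that is, solid tori.

Now $S$ caps off to a sphere in $\widehat Y$. Each side of this sphere is built from solid tori by attaching one 1-handle, dual to $D$, and two 2-handles along the annuli $T \cap V$, which miss the 1-handle. So $\pi_1(\widehat Y)$ is a free product of cyclic groups. This contradicts (E).
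\end{proof}

\section{Level curves on a torus}\label{level}

The following lemma is all that we need to know about an arbitrary bridge splitting.

\begin{lemma}\label{curve}
Let $K$ be an essential simple closed curve on a torus $T \subset S^3$, and suppose that $K$ has a $(g,b)$-splitting with $b \geq 1$. Then there are simple closed curves $c,\gamma \subset T$, crossing exactly once, such that
\begin{enumerate}
\item $c$ lies in a genus $g$ Heegaard surface of $S^3$ which induces the same framing on $c$ as $T$ does, and
\item $\gamma$ has a $(g,b')$-splitting with $b' \geq 1$ and $b \geq \Delta(c,K) \cdot b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a height function $h$ of genus $g$ which is Morse on $K$ with $2b$ critical points. By general position, we may assume that $T$ meets $V \cup W$ in disks and that $h$ is Morse, with distinct critical values, on the rest of $T$. Cut $T$ along the boundaries of these disks and along regular levels separating the critical values. The pieces are disks, annuli and pairs of pants. If every cutting curve bounded a disk in $T$, the complement of these disks would be a piece of genus one. So some regular level meets $T$ transversely along an essential curve $c$, which proves (1).

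Let $\Delta = \Delta(c,K)$. If $\Delta = 0$, any $\gamma$ crossing $c$ once satisfies (2). Suppose $\Delta > 0$. Move the level slightly so that it is also regular for $h|_K$. Then $c$ has a thin annular neighborhood $A \subset T$, foliated by level circles, which $K$ crosses in monotone arcs. At least $\Delta$ disjoint subarcs of $K$ span the complementary annulus $T \setminus \operatorname{int} A$, and one of them contains at most $2b/\Delta$ critical points. Join the ends of this subarc by a monotone arc across $A$. The result is a simple closed curve $\gamma$ which crosses $c$ once and has no further critical points. Their number is positive and even, say $2b'$, and $2b' \leq 2b/\Delta$.
\end{proof}

\section{The bridge spectrum of $K_n$}\label{spec}

We first construct the splittings.

\begin{lemma}\label{upper}
For $n \geq 0$:
\begin{enumerate}
\item $K_n$ lies in a genus $n+1$ Heegaard surface of $S^3$ which induces the framing $a_{n+1}$, and $b_g(K_n) = 0$ for all $g > n$;
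\item $b_n(K_n) \leq d_n$;
\item $b_g(K_n) \leq q_n \cdot \max\{b_g(K_{n-1}),1\}$ for all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The statement also holds for $n=-1$, since the unknot lies in a sphere with framing $a_0 = 0$. If $K_{n-1}$ lies in a genus $n$ Heegaard surface, Lemma \ref{twist}(2) gives a genus $n+1$ Heegaard surface containing all of $T_n$ except a disk. This surface contains $K_n$, with the framing induced by $T_n$. Stabilizing away from $K_n$ gives all higher genera.

(2) By (1), we may place $K_{n-1}$ in a level of a height function $h$ of genus $n$, with framing $a_n$. Identify $N(K_{n-1})$ with $S^1 \X D^2$, where $D^2 \subset \mathbb{C}$, so that $S^1 \X \{1\}$ has slope $a_n$ and $h(w,z)$ is a nonzero multiple of $\operatorname{Im} z$. Then $K_n$ is the curve $\theta \mapsto (e^{iq_n\theta},e^{\pm i d_n\theta})$, on which $h$ has $2d_n$ critical points.

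(3) Place $K_{n-1}$ so that it has $\max\{b_g(K_{n-1}),1\}$ maxima. Draw $K_n$ as $q_n$ parallel strands, with all of the twisting inserted as a braid along a monotone subarc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We induct on $n \geq 0$, using only that $b_g(K_{n-1}) > 0$ for $g < n$. This is vacuous when $n=0$. Since $b_n(K_{n-1}) = 0$, Lemma \ref{upper} supplies all of the upper bounds.

Suppose that $K_n$ has a $(g,b)$-splitting with $g \leq n$ and $b \geq 1$. Apply Lemma \ref{curve} to $K_n \subset T_n$, and let $r/s$ be the slope of $c$.

We claim that $c$ is a meridian or has slope $a_n$. If not, the integer $s(r - a_ns)$ is nonzero. Reglue $S^3$ along $T_n$ by three Dehn twists about $c$, in the direction that sends $\mu_n$ to $\mu_n + 3s(r\mu_n + s\lambda_n)$. The result is $p/q$-surgery on $K_{n-1}$, where
\[ p = 1+3rs, \qquad q = 3s^2 \geq 2, \qquad |p - a_nq| = |1 + 3s(r-a_ns)| \geq 2. \]
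By Lemma \ref{twist}(1), this manifold has Heegaard genus at most $g \leq n$. By Theorem \ref{surgery}, with $(p,q)$ in place of $(p_n,q_n)$, it has genus at least $n+1$. This contradiction proves the claim.

If $c$ is a meridian, then $\Delta(c,K_n) = q_n$, and $\gamma$ is a longitude of $N(K_{n-1})$, hence isotopic to $K_{n-1}$. Therefore
\[ b \geq q_n \cdot \max\{b_g(K_{n-1}),1\}. \]
If $c$ has slope $a_n$, then $\Delta(c,K_n) = d_n$, and $c$ is itself isotopic to $K_{n-1}$. So $b_g(K_{n-1}) = 0$, and therefore
\[ g = n \quad \text{and} \quad b \geq d_n. \]
In both cases $b \geq 2$. Thus for $g \leq n$ the knot $K_n$ has no $(g,1)$-splitting, and hence no $(g,0)$-splitting. We may then take $b = b_g(K_n)$, and the two displays give the required lower bounds.
\end{proof}

Zupan's computation of the tunnel number, $t(K_n) = n+1$, also follows. The exterior of $K_n$ has Heegaard genus at most $n+2$ by Lemmas \ref{upper}(1) and \ref{twist}(2). It has a Dehn filling of genus at least $n+2$ by Theorem \ref{surgery}, and filling does not increase genus.

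\section{An example}\label{example}

Unwinding the recursion gives $b_g(K_n) = \min\{d_g,q_g\} \cdot q_{g+1} \cdots q_n$ for $g \leq n$. For $K_2 = ((3,2),(15,2),(88,3))$ we have $(a_0,a_1,a_2) = (0,6,30)$ and $(d_0,d_1,d_2) = (3,3,2)$, so
\[ \mathbf{b}(K_2) = (12,6,2,0). \]
In any bridge position of genus $0$ or $1$, the level curve $c \subset T_2$ is a meridian. In a $(2,2)$-position it has slope $30$.

Here $q_1 = d_2 = 2$, so this knot has the exceptional parameters of (\ref{base}). The manifold $M_{0,2}$ is the union of the trefoil exterior and the twisted $I$-bundle over the Klein bottle. The horizontal annuli in the $I$-bundle have slope $\sigma = 22/3$, and $\Delta(\sigma,6) = 4$, so (\ref{far}) is sharp.

\section{Questions}\label{questions}

Lemmas \ref{curve} and \ref{upper} do not use the hypothesis $d_i>1$. Theorem \ref{chain} does, since $M_{i,i} = S^3$ when $d_i = 1$.

\begin{question}
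Can the same two surgeries determine $\mathbf{b}(K_n)$ when some $d_i$ equals $1$?
\end{question}

The count in Lemma \ref{curve} relies on the fact that a cable lies in its companion torus.

\begin{question}
Is there an equally direct count for other satellites, such as Whitehead doubles?
\end{question}

\end{document}
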